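\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}

\title[Waring's problem for systems of diagonal forms]{Undecidability of Waring's problem for systems of diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\ge 2$. We prove that no algorithm decides, for given diagonal forms $F_0,\dots,F_r$ of degree $k$ and integers $b_1,\dots,b_r$, whether the system $F_0=n$, $F_i=b_i$ is soluble in natural numbers for all sufficiently large $n$. For $k=3$ we also treat individual systems. It is undecidable whether there is a solution in which two specified unknowns are coprime, and without this side condition the least solution admits no elementary bound. All of the results are unconditional.
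\end{abstract}

\maketitle

\section{Introduction}

Hilbert \cite{Hilbert} solved Waring's problem by showing that every natural number is a sum of a bounded number of $k$th powers. The simultaneous version concerns systems
\begin{equation}\label{system}
F_0(\bx)=n,\qquad F_1(\bx)=b_1,\quad\dots,\quad F_r(\bx)=b_r,
\end{equation}
where each $F_i=\sum_j a_{ij}x_j^k$ is a diagonal form with integer coefficients and the unknowns range over $\N=\{0,1,2,\dots\}$. Diagonal systems with many variables and coefficients in general position can be treated by the circle method; see Davenport and Lewis \cite{DL} and Br\"udern and Wooley \cite{BW}. For arbitrary coefficients there are two natural decision problems. The \emph{solubility problem} (SP) asks whether \eqref{system} has a solution for a given $n$. This is Hilbert's tenth problem for diagonal systems. \emph{Waring's problem} (WP) asks whether \eqref{system} has a solution for every sufficiently large $n$.

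Richard B\"uchi \cite{Buchi} proved that the full first-order theory of addition and $k$th powers is undecidable. He also observed that the SP for $k=2$ is undecidable provided that every sufficiently long sequence of squares with second differences $2$ consists of consecutive squares \cite{Lipshitz90}. Paul Vojta \cite{Vojta} deduced this statement from the Bombieri--Lang conjecture, and Stanley Xiao \cite{Xiao} has announced an unconditional proof. In 2005, Thanases Pheidas and Xavier Vidaux \cite{PhV} raised the corresponding questions for $k\ge 3$; see also \cite{PPV}. In these degrees, undecidability has been derived from a conjecture of Vojta \cite{Pasten} and from uniform boundedness of rational points on curves \cite{PaV}, and it remains conditional \cite[\S 1.1]{KNO}. We know of no earlier unconditional undecidability result for either problem when $k\ge 3$.

We prove that WP is undecidable in every degree $k\ge 2$ (Theorem~\ref{main-WP}). For the SP we obtain two results in degree $3$. It is undecidable if one adds the single requirement $\gcd(x_1,x_2)=1$ (Theorem~\ref{main-cubic}). By contrast, linear systems with any number of coprimality conditions are decidable \cite{Lipshitz78}. With no added requirement, the least solution can be as large as a tower of exponentials whose height is proportional to the number of unknowns (Theorem~\ref{tower}). We are not able to remove the coprimality condition, so the SP itself is not settled here.

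B\"uchi's approach needs to know that a monic polynomial of degree $k$ whose values at many consecutive integers are $k$th powers is itself a $k$th power. We avoid this hypothesis in two ways. For WP it is enough that counterexamples be sparse, which we prove by the determinant method of Bombieri and Pila \cite{BP}. For cubes we use a theorem on pairs of polynomials, which comes from an elliptic curve of rank one. Theorems of that kind, for arithmetic progressions and other patterns on curves of any rank, are due to Garcia-Fritz and Pasten \cite{GP1,GP2} and to Harrison, Mudgal and Schmidt \cite{HMS}. We give a direct proof of the case we need. In both parts, the use of derivations follows the treatment of B\"uchi's problem over function fields surveyed in \cite{PPV}.

\section{Generalities}

We fix $k\ge 2$. A \emph{$k$th power} always means the $k$th power of an element of $\N$. A \emph{linear polynomial} has degree at most $1$ and integer coefficients.

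\begin{defn}
A set $X\subseteq\N^m$, or the condition which defines it, is \emph{$k$-diagonal} if there are diagonal forms $F_1,\dots,F_r$ of degree $k$ (possibly zero) and linear polynomials $\ell_1,\dots,\ell_r$ such that $\mathbf u\in X$ if and only if the equations $F_i(\bx)=\ell_i(\mathbf u)$ have a common solution in natural numbers.
\end{defn}

\begin{lem}\label{closure}
The following hold, and the constructions involved are effective.
\begin{enumerate}[$(a)$]
\item For a linear polynomial $\ell$, the conditions $\ell(\mathbf u)=0$, $\ell(\mathbf u)\ge 0$ and ``$\ell(\mathbf u)$ is a $k$th power'' are $k$-diagonal.
\item The $k$-diagonal conditions are closed under conjunction and under existential quantification over $\N$.
\item Every $k$-diagonal subset of $\N$ is the set of $n$ for which some system \eqref{system} is soluble.
\end{enumerate}
\end{lem}

\begin{proof}
By Hilbert's theorem, there exists $g$ such that $y_1^k+\dots+y_g^k$ takes every value in $\N$. Any quantified variable can be replaced by such a sum in new unknowns. This gives existential quantification, and hence inequalities. For (c), replace $n$ by such a sum $F_0$ and adjoin the equation $F_0=n$. The other assertions are clear.
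\end{proof}

The gaps between $k$th powers allow us to impose polynomial upper bounds.

\begin{lem}\label{upper}
Let $C=2^{k^2}$. There is a $k$-diagonal set $\cU\subseteq\N^2$ such that
\begin{enumerate}[$(a)$]
\item if $(n,t)\in\cU$, then $t\le n^C$;
\item if $n$ is sufficiently large and $t\le n^{k+1}$, then $(n,t)\in\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $n\rhd t$ if there exist $x,y\in\N$ with $1\le y^k-x^k\le n$ and $t\le y^k$. This condition is $k$-diagonal. It implies $y^{k-1}\le y^k-(y-1)^k\le n$, so $t\le n^2$. Conversely, for large $n$, the choice $y=\lfloor (n/k)^{1/(k-1)}\rfloor$, $x=y-1$ shows that $n\rhd t$ for all $t\le\lceil n^{1+1/k}\rceil$. Let $\cU$ be the $k^2$-fold composite of $\rhd$, and note that $(1+1/k)^{k^2}\ge 2^k\ge k+1$.
\end{proof}

By a \emph{product system} we mean a finite set of linear equations and equations $a_ia_j=a_l$, in unknowns $a_1,\dots,a_m\in\N$. Every Diophantine equation can be brought to this form by adding unknowns. The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat} therefore says that each recursively enumerable subset of $\N$ is the set of values of $a_1$ in the solutions of some product system. In particular, solubility of product systems is undecidable.

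We will check products by means of a relation which imitates squaring.

\begin{defn}
Let $\cQ\subseteq\N^2$ and $w\in\N$. A triple $(a,b,c)\in\N^3$ \emph{passes the $\cQ$-test at $w$} if $\cQ$ contains pairs
$$(w,s_0),\quad (w+a,s_1),\quad (w+b,s_2),\quad (w+a+b,s_3)$$
with $s_0+s_3=s_1+s_2+2c$.
\end{defn}

The identity $w^2+(w+a+b)^2=(w+a)^2+(w+b)^2+2ab$ gives the next lemma.

\begin{lem}\label{test}
Let $A=\{w,\,w+a,\,w+b,\,w+a+b\}$.
\begin{enumerate}[$(a)$]
\item If $ab=c$ and $(v,v^2)\in\cQ$ for all $v\in A$, then $(a,b,c)$ passes the $\cQ$-test at $w$.
\item If $ab\ne c$ and $(a,b,c)$ passes the $\cQ$-test at $w$, then $\cQ$ contains a pair $(v,s)$ with $v\in A$ and $s\ne v^2$.
\end{enumerate}
\end{lem}

\section{Waring's problem for systems of degree $k$}

In this section $k\ge 2$ is arbitrary, and we prove that WP is undecidable.

\begin{theorem}\label{main-WP}
There is no algorithm which, given diagonal forms $F_0,\dots,F_r$ of degree $k$ and integers $b_1,\dots,b_r$, decides whether \eqref{system} is soluble in natural numbers for all sufficiently large $n$. This remains so for systems in which the set of such $n$ is known to be either cofinite or of density zero.
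\end{theorem}

Call a polynomial $q(T)$ \emph{$M$-exceptional} if it is monic of degree $k$, has coefficients in $\N$, has at least two distinct complex roots, and $q(1),\dots,q(M)$ are all $k$th powers. The arithmetic input is a count of these polynomials.

\begin{theorem}\label{sparse}
For every $\epsilon>0$ there exists $M$ such that the number of $M$-exceptional polynomials with $q(1)\le B$ is $O(B^\epsilon)$.
\end{theorem}

We first explain why this count suffices.

\begin{prop}
Theorem~\ref{main-WP} follows from Theorem~\ref{sparse}.
\end{prop}

\begin{proof}
Take $C$ and $\cU$ from Lemma~\ref{upper}, and take $M$ from Theorem~\ref{sparse} with $\epsilon=1/(3C)$. For $n\in\N$, let $\cQ_n$ be the set of pairs $(v,s)\in\N^2$ for which there is a polynomial
$$q(T)=T^k+kvT^{k-1}+\binom k2 sT^{k-2}+\cdots$$
with coefficients in $\N$ such that $q(1),\dots,q(M)$ are $k$th powers and $(n,q(1))\in\cU$. The values of $q$ are linear in its coefficients, so this is a $k$-diagonal condition on $(n,v,s)$. If $q$ has only one root, then $q=(T+v)^k$ and $s=v^2$. Thus $q$ is $M$-exceptional whenever $s\ne v^2$.

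Let $\Sigma$ be a product system. Let $X$ be the set of $n\in\N$ for which there exist $a_1,\dots,a_m\in\N$ satisfying the linear equations of $\Sigma$ and such that, for each equation $a_ia_j=a_l$ of $\Sigma$, the triple $(a_i,a_j,a_l)$ passes the $\cQ_n$-test at each of $n,2n,3n,4n,5n$. By Lemma~\ref{closure}, we can compute from $\Sigma$ a system \eqref{system} which is soluble exactly for $n\in X$.

Suppose that $\Sigma$ has a solution, and fix one. The numbers $v$ occurring in the tests are then $O(n)$. For large $n$ we have $(v+1)^k\le n^{k+1}$, so the choice $q=(T+v)^k$ shows that $(v,v^2)\in\cQ_n$. By Lemma~\ref{test}(a), $X$ is cofinite.

Suppose that $\Sigma$ has no solution. Let $\cE_N$ be the set of $v$ such that $(v,s)\in\cQ_n$ for some $n\le N$ and some $s\ne v^2$. Each such $v$ is determined by an $M$-exceptional polynomial with $q(1)\le N^C$, so $|\cE_N|=O(N^{1/3})$. If $n\in X$ and $n\le N$, then some triple $(a,b,c)$ with $ab\ne c$ passes all five tests. By Lemma~\ref{test}(b), for each $j\in\{1,\dots,5\}$ there is $d_j\in\{0,a,b,a+b\}$ with $jn+d_j\in\cE_N$. Two of the $d_j$ coincide, so one of $n,2n,3n,4n$ is a difference of two elements of $\cE_N$. Hence
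$$|X\cap[0,N]|\le 4|\cE_N|^2=O(N^{2/3}).$$
An algorithm distinguishing the two cases would decide whether $\Sigma$ is soluble.
\end{proof}

Let $V\subseteq\C^M$, where $M>k$, be the algebraic set of points $\bx$ for which there is a monic polynomial $q_\bx$ of degree $k$ with $q_\bx(i)=x_i^k$ for $1\le i\le M$. It is defined by the equations stating that the $k$th differences of the sequence $(x_i^k)$ equal $k!$. The coefficients of $q_\bx$ are polynomials in $\bx$, and the map $\bx\mapsto q_\bx$ has finite fibers. The proof of Theorem~\ref{sparse} depends on the linear sections of $V$.

\begin{lem}\label{isolated}
Let $M\ge k(D+1)$, and let $\Pi\subseteq\C^M$ be a linear subspace of dimension less than $D$. If $\bx\in V\cap\Pi$ and $q_\bx$ has at least two distinct roots, then $\bx$ is an isolated point of $V\cap\Pi$.
\end{lem}

\begin{proof}
Otherwise $\bx$ lies on an irreducible curve in $V\cap\Pi$. Let $K$ be its function field, let $\xi_1,\dots,\xi_M\in K$ be the coordinate functions, and let $q\in K[T]$ be the monic polynomial of degree $k$ with $q(i)=\xi_i^k$. Then $q$ has at least two distinct roots, and $q\notin\C[T]$.

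We claim that $q(t)$ is the $k$th power of an element of $K$ for every $t\in\C$. Choose a non-zero derivation $\partial$ of $K$ over $\C$ and extend it to $\overline K$. Its field of constants is $\C$. Let $f_1,\dots,f_s$ be a basis of the $\C$-span of the $\xi_i$, so that $s<D$. The Wronskian
$$\mathcal L(\xi)=W(f_1,\dots,f_s,\xi)$$
is a linear differential operator of order $s$ over $K$, whose kernel in $\overline K$ is this span.

Suppose that $t\in\C$ and $\xi^k=q(t)\ne 0$. Then $\partial\xi=\xi\,\partial q(t)/(kq(t))$. By induction, $\partial^j\xi=\xi\,p_j(t)/q(t)^j$, where $p_j\in K[T]$ has degree at most $kj$ and does not depend on $t$ or $\xi$. Therefore
$$\mathcal L(\xi)=\xi\,p(t)/q(t)^s$$
for a fixed $p\in K[T]$ of degree at most $ks$. At least $M-k>ks$ of the $\xi_i$ are non-zero, and each of these gives $p(i)=0$. So $p=0$. Hence every $\xi$ as above lies in the kernel of $\mathcal L$, and thus in $K$. This proves the claim.

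Now let $\alpha$ be a non-constant root of $q$. Its multiplicity $e$ satisfies $0<e<k$. On a smooth curve whose function field is a splitting field of $q$, choose a point $y$ at which all the roots are regular, distinct roots take distinct values, and $d\alpha\ne 0$. For $t=\alpha(y)$, the function $q(t)$ vanishes at $y$ to order exactly $e$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Choose an integer $\ell\ge (k+1)/\epsilon$, and set
$$D=2\ell^{k+1},\qquad M=k(D+1).$$
Implied constants depend only on $k$ and $\ell$. Let $\Omega\subset\R^{k+1}$ be the compact convex set of real polynomials $p$ of degree at most $k$ with non-negative coefficients and $1\le p(1)\le 2$. Since $p(i)\ge 1$ for $p\in\Omega$ and $i\ge 1$, the map
$$\Theta(p)=\bigl(p(1)^{1/k},\dots,p(M)^{1/k}\bigr)$$
is smooth on a neighborhood of $\Omega$.

For $0<\eta\le 1$, cut $\Omega$ into $O(\eta^{-k-1})$ convex cells of diameter at most $\eta$. On a given cell, Taylor's theorem gives $\Theta(p)=\theta(p)+O(\eta^\ell)$, where $\theta(p)=O(1)$ lies in the span of the partial derivatives of $\Theta$ of order less than $\ell$ at one point of the cell. This span has dimension at most $\ell^{k+1}=D/2$. So if $p_1,\dots,p_D$ lie in one cell, then
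\begin{equation}\label{wedge}
\Theta(p_1)\wedge\dots\wedge\Theta(p_D)=O(\eta^{\ell D/2}),
\end{equation}
because each term of the expansion with more than $D/2$ factors $\theta(p_j)$ vanishes.

Let $H\ge 1$, and consider the $M$-exceptional $q$ with $H\le q(1)<2H$. For each of them, $q/H\in\Omega$, and
$$\bx(q)=H^{1/k}\,\Theta(q/H)$$
is an integer point of $V$ which determines $q$. Take $\eta=cH^{-1/\ell}$, where $c>0$ is small. If $q_1/H,\dots,q_D/H$ lie in one cell, then by \eqref{wedge}
$$\bx(q_1)\wedge\dots\wedge\bx(q_D)=O\bigl(c^{\ell D/2}H^{D/k-D/2}\bigr)=O\bigl(c^{\ell D/2}\bigr).$$
The left side has integer coordinates, so it vanishes for a suitable constant $c$. Thus the points $\bx(q)$ belonging to one cell lie in a subspace $\Pi$ of dimension less than $D$. They are isolated points of $V\cap\Pi$ by Lemma~\ref{isolated}, so by B\'ezout's theorem there are at most $k^M$ of them. The number of $q$ in our range is therefore $O(H^{(k+1)/\ell})=O(H^\epsilon)$. Summing over the powers of two $H\le B$ finishes the proof.
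\end{proof}

\section{The solubility problem for cubic systems}

From now on $k=3$. We show that one coprimality condition makes the SP undecidable.

\begin{theorem}\label{main-cubic}
Let $W\subseteq\N$ be recursively enumerable. There are diagonal cubic forms $F_0,\dots,F_r$ and integers $b_1,\dots,b_r$ such that $n\in W$ if and only if \eqref{system} has a solution in natural numbers with $\gcd(x_1,x_2)=1$. In particular, no algorithm decides whether a diagonal cubic system has such a solution.
\end{theorem}

We use the elliptic curve
$$E\colon X^3+Y^3=9Z^3$$
with origin $O=(1:-1:0)$. The group $E(\Q)$ is infinite cyclic \cite{Selmer}. Let $G$ be a generator, and let $h$ denote the logarithmic Weil height. By the theory of the canonical height \cite[VIII.9]{Silverman}, there exists $\kappa>0$ such that
\begin{equation}\label{NT}
h(nG)=\kappa n^2+O(1).
\end{equation}
Put $x=X/Z$, $y=Y/Z$ and $\rho=x^3$. On $E(\Q)\setminus\{O\}$ the function $\rho$ is finite and injective, and $h(\rho(P))=3h(P)+O(1)$. Our substitute for B\"uchi's hypothesis is this:

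\begin{theorem}\label{pairs}
There exists $M_0$ with the following property. If $\phi\in\Q(T)$ has degree at most $3$, and $\phi(i)\in\rho(E(\Q)\setminus\{O\})$ for $i=0,1,\dots,M_0$, then $\phi$ is constant.
\end{theorem}

We assume it for the moment and deduce Theorem~\ref{main-cubic}.

Call $P\in E(\Q)$ \emph{positive} if $P=(x_P:y_P:z_P)$ with coprime positive integers $x_P,y_P,z_P$. These integers are pairwise coprime, since $9$ is cube-free, and $h(P)=\log z_P+O(1)$. The real locus $E(\R)$ is connected, so every non-zero subgroup of $E(\Q)$ is dense in it and contains infinitely many positive points. In particular, $z_P$ is unbounded.

For positive $P$, write $\be_P=(x_P^3,z_P^3)$. Let $\cS$ be the $3$-diagonal set of pairs $(u,v)$ such that $u$, $v$ and $9v-u$ are non-zero cubes. Each $\bw\in\cS$ can be written uniquely as $m^3\be_P$ with $m\ge 1$ and $P$ positive, and we then put
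$$L(\bw)=\{n\be_P\mid n\in\N\}.$$

\begin{prop}\label{lines}
The condition ``$\bw\in\cS$ and $\bw'\in L(\bw)$'' is $3$-diagonal.
\end{prop}

\begin{proof}
Write $\bw\to\bw'$ if $\bw$ and $\bw'$ are the first two terms of a sequence of $M_0+1$ elements of $\cS$ whose fourth differences vanish. This is a $3$-diagonal condition. Such a sequence has the form $(U(i),V(i))$, $0\le i\le M_0$, with $U,V\in\Q[T]$ of degree at most $3$. By Theorem~\ref{pairs}, $U/V$ is constant, so $\bw$ and $\bw'$ belong to the same point $P$. Conversely, if $1\le m\le m'$, the sequence $(m+i(m'-m))^3\be_P$ shows that $m^3\be_P\to m'^3\be_P$.

We claim that the condition in the proposition holds for $\bw,\bw'\in\N^2$ if and only if there exist $\bw_1,\dots,\bw_4$ with $\bw\to\bw_j$ for each $j$ and
$$\bw'=\bw_1+2\bw_2-\bw_3-\bw_4.$$
If they exist, then $\bw'$ is an integer multiple of $\be_P$, as required. For the converse, let $\bw=m^3\be_P$ and $\bw'=n\be_P$. Choose a large $a\equiv n\pmod 6$ and put $b=(a^3-n)/6$, so that $a\ge m$ and $b-1\ge m$. The standard identity from the easier Waring problem \cite{Wright},
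$$n=a^3+2b^3-(b+1)^3-(b-1)^3,$$
provides the $\bw_j$.
\end{proof}

B\"uchi's hypothesis does hold for polynomials whose constant term dominates the other coefficients by a power. This is an instance of Runge's method.

\begin{lem}\label{runge}
There is a positive integer $c_0$ with the following property. Let $q=T^3+3vT^2+3sT+u$, where $v,s,u\in\N$, $u\ge c_0$ and $1+3v+3s\le u^{3/4}$. If $q(0),\dots,q(15)$ are cubes, then $s=v^2$.
\end{lem}

\begin{proof}
Let $R=u^{1/12}/2$. We may assume $R\ge 30$. For complex $z$ with $|z|\le R$, we have $|q(z)-u|\le u^{3/4}R^3=u/8$. So on this disc $q$ has a holomorphic cube root $g$, real on the real axis, with $|g|\le 2u^{1/3}$. Cauchy's estimate gives
$$g^{(5)}(t)=O(u^{1/3}R^{-5})=O(u^{-1/12})\qquad(0\le t\le 15).$$
The fifth differences of $g(0),\dots,g(15)$ are integers, and by the mean value theorem they are values of $g^{(5)}$. Hence they vanish if $c_0$ is large. Thus $g(i)=p(i)$ for $0\le i\le 15$, where $p\in\Q[T]$ has degree at most $4$. The polynomial $p^3-q$ has degree at most $12$ and has $16$ zeros. Therefore $q=p^3$, which forces $p=T+v$.
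\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-cubic}]
Choose a product system $\Sigma$ in whose solutions $a_1$ runs through $W$. We introduce further variables $\bw\in\N^2$ and $w,\sigma_0,\dots,\sigma_3,\tau_0,\dots,\tau_4\in\N$. Let $\cQ$ be the set of pairs $(v,s)$ such that $1+3v+3s\le\sigma_3$ and, for some $u\ge\tau_4$, the polynomial $T^3+3vT^2+3sT+u$ takes cube values at $0,\dots,15$. Impose the following conditions.
\begin{enumerate}[(i)]
\item $\bw\in\cS$, all the pairs $(\sigma_j,\sigma_{j+1})$ and $(\tau_j,\tau_{j+1})$ lie in $L(\bw)$, and $\tau_4\ge c_0$.
\item The linear equations of $\Sigma$ hold.
\item For each equation $a_ia_j=a_l$ of $\Sigma$, the triple $(a_i,a_j,a_l)$ passes the $\cQ$-test at $w$.
\end{enumerate}
By Proposition~\ref{lines} and Lemma~\ref{closure}, the triples $(a_1,\sigma_0,\sigma_3)$ which extend to solutions of (i)--(iii) form a $3$-diagonal set. In a system defining it, substitute $\sigma_0=x_1^3$ and $\sigma_3=x_2^3$, and treat $a_1=n$ as in Lemma~\ref{closure}(c). This gives a system \eqref{system}.

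Suppose that it has a solution with $\gcd(x_1,x_2)=1$, and let $P$ be the point belonging to $\bw$. By (i),
$$\sigma_0z_P^9=\sigma_3x_P^9,\qquad \tau_0z_P^{12}=\tau_4x_P^{12}.$$
As $\sigma_0$ and $\sigma_3$ are coprime, the first equation gives $\sigma_3=z_P^9$. The second shows that $z_P^{12}$ divides the positive integer $\tau_4$. Hence $\sigma_3\le\tau_4^{3/4}$. By Lemma~\ref{runge}, every element of $\cQ$ has the form $(v,v^2)$. By Lemma~\ref{test}(b), the $a_i$ solve $\Sigma$, so $n\in W$.

Conversely, let $n\in W$, and fix a solution of $\Sigma$ with $a_1=n$. Choose a positive point $P$ with $z_P$ large, and set
$$\bw=\be_P,\qquad \sigma_j=x_P^{9-3j}z_P^{3j},\qquad \tau_j=x_P^{12-3j}z_P^{3j},\qquad w=z_P^4.$$
Then (i) and (ii) hold, and $x_1=x_P^3$ and $x_2=z_P^3$ are coprime. Each $v$ occurring in (iii) satisfies $z_P^4\le v\le z_P^4+O(1)$, so $v^3\ge\tau_4$ and $1+3v+3v^2\le z_P^9=\sigma_3$. The polynomial $(T+v)^3$ shows that $(v,v^2)\in\cQ$, and (iii) follows from Lemma~\ref{test}(a).
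\end{proof}

It remains to prove Theorem~\ref{pairs}. We need one geometric lemma and a standard fact about heights.

\begin{lem}\label{rank}
Let $d\ge 1$ and $J=6d+1$. Let $t_1,\dots,t_J\in\Q$ be distinct, let $Q_1,\dots,Q_J\in E(\Q)$ be distinct, and define $\rho_j\in\C(E)$ by $\rho_j(P)=\rho(P+Q_j)$. Then the matrix with rows
\begin{equation}\label{rows}
(1,t_j,\dots,t_j^d,\ \rho_j,\rho_jt_j,\dots,\rho_jt_j^d),\qquad 1\le j\le J,
\end{equation}
has rank $2d+2$ over $\C(E)$.
\end{lem}

\begin{proof}
Let $K=\C(E)$. If the rank is smaller, there are $U,V\in K[T]$ of degree at most $d$, not both zero, with $U(t_j)=\rho_jV(t_j)$ for all $j$. As $J>d$, we have $V\ne 0$.

The derivation $\partial$ of $K$ with $\partial x=y^2$ and $\partial y=-x^2$ is dual to the invariant differential $dx/y^2$, so it commutes with translations. Since $\partial\rho=3x^2y^2$, we get
$$(\partial\rho_j)^3=27\rho_j^2(9-\rho_j)^2$$
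for every $j$. Extend $\partial$ to $K(T)$ by $\partial T=0$. The polynomial
$$(V\partial U-U\partial V)^3-27\,U^2V^2(9V-U)^2$$
has degree at most $6d$ and vanishes at every $t_j$, so it is zero. Thus $\Phi=U/V$ satisfies $(\partial\Phi)^3=27\Phi^2(9-\Phi)^2$.

If $\Phi\notin K$, then $\Psi=3\Phi(9-\Phi)/\partial\Phi$ satisfies $\Psi^3=\Phi(9-\Phi)$. This gives a non-constant map from $\mathbb P^1_K$ to a curve of genus one, which is impossible. So $\Phi\in K$, and $\rho_j=\Phi$ for at least $J-d\ge 2$ values of $j$. But the $\rho_j$ are distinct, because $\rho$ is injective on rational points.
\end{proof}

\begin{lem}\label{height}
Let $Y$ and $Y'$ be varieties over $\overline\Q$ with fixed projective embeddings, and let $\Gamma\subseteq Y\times Y'$ be constructible. Then $h(y')=O(h(y)+1)$ for all $(y,y')\in\Gamma(\overline\Q)$ such that the fiber of $\Gamma$ over $y$ is finite.
\end{lem}

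\begin{proof}
These pairs form a constructible set on which the projection to $Y$ has finite fibers. On an irreducible locally closed piece of it, each affine coordinate of $y'$ is algebraic over the field generated by the affine coordinates of $y$. On a dense open subset of the piece, it is therefore a root of a monic polynomial whose coefficients are fixed rational functions of $y$. This gives the estimate on that subset, and we conclude by Noetherian induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Suppose that $\phi$ has degree $d\in\{1,2,3\}$ and that $\phi(i)=\rho(n_iG)$, with $n_i\ne 0$, for $0\le i\le M$. We show that $M$ is bounded. We may assume that $M$ is large, and all implied constants are absolute.

Let $N=\max|n_i|$ and $J=6d+1$. As $\phi$ takes each value at most three times, there are at least $M/3$ distinct integers among the $n_i$. In particular,
\begin{equation}\label{lower}
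2N+1\ge M/3.
\end{equation}
Moreover, some $J$ of these distinct integers lie in an interval of length $O(N/M)$. Let $t_1,\dots,t_J$ be corresponding indices, and put
$$P=n_{t_1}G,\qquad Q_j=(n_{t_j}-n_{t_1})G,\qquad B=N^2/M^2+\log M.$$
By \eqref{NT}, all the $Q_j$ and $t_j$ have height $O(B)$.

Write $\phi=U_0/V_0$ in lowest terms. Since $\phi(t_j)=\rho(P+Q_j)$, the coefficients of $U_0$ and $-V_0$ form a non-zero vector in the kernel of the matrix \eqref{rows} evaluated at $P$. Let $\Gamma\subseteq(\mathbb A^J\times E^J)\times E$ be the locally closed set of tuples $((t_j),(Q_j),P)$ at which the entries of this matrix are finite and its rank is less than $2d+2$. Our tuple lies in $\Gamma$, and the fiber of $\Gamma$ over $((t_j),(Q_j))$ is finite by Lemma~\ref{rank}. Lemma~\ref{height} now gives $h(P)=O(B)$. It follows that all the entries of the evaluated matrix have height $O(B)$.

The kernel of this matrix is one-dimensional. Indeed, if $U$ and $V$ have degree at most $d$ and $U(t_j)=\phi(t_j)V(t_j)$ for all $j$, then $UV_0-U_0V$ has more than $2d$ zeros and so vanishes. As $\phi$ has degree exactly $d$, the pair $(U,V)$ is a scalar multiple of $(U_0,V_0)$. By Cramer's rule, the coefficient vector of $(U_0,V_0)$ has projective height $O(B)$. Hence $h(\phi(i))=O(B)$ for every $i$ with $0\le i\le M$. Choosing $i$ with $|n_i|=N$, we obtain
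$$N^2=O(N^2/M^2+\log M).$$
For large $M$ this gives $N^2=O(\log M)$, which contradicts \eqref{lower}.
\end{proof}

We end with a lower bound for the SP which involves no side condition. Its proof uses the elliptic form of Matiyasevich's divisibility lemma for Fibonacci numbers; compare \cite{Mat,Poonen}. Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(m+1)=2^{\operatorname{tow}(m)}$.

\begin{theorem}\label{tower}
There is a constant $C$ such that for each $m\ge 1$ there is a diagonal cubic system with the following properties.
\begin{enumerate}[$(a)$]
\item It has at most $Cm$ equations and unknowns, and its coefficients and right-hand sides are at most $C$ in absolute value.
\item It is soluble in natural numbers.
\item In every such solution, some unknown is at least $\operatorname{tow}(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bw,\bw'\in\cS$ belong to the points $P,Q$. We first show that the condition $z_P^2\mid z_Q$ on $(\bw,\bw')$ is $3$-diagonal. By Proposition~\ref{lines}, it suffices to prove that it is equivalent to the existence of $a,b,c,d,f\in\N$ with
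$$(a,b),\ (d,c),\ (f,d)\in L(\bw),\qquad (b+1,c)\in L(\bw').$$
For given $b$ and $c$, the first three conditions can be met if and only if $z_P^3\mid b$ and $z_P^6\mid c$. So the whole condition says that for some $n\ge 1$,
$$nx_Q^3\equiv 1\pmod{z_P^3},\qquad z_P^6\mid nz_Q^3.$$
The congruence makes $n$ prime to $z_P$, so this implies $z_P^2\mid z_Q$. Conversely, if $z_P^2\mid z_Q$, then $x_Q$ is prime to $z_P$, and such an $n$ exists.

Next we show that this condition forces exponential growth. The map $\psi(x,y)=(-xy,x^3)$ is an isogeny from $E$ to the curve $E'\colon\eta^2-9\eta=\xi^3$. This Weierstrass equation has discriminant $-3^{11}$, so it is minimal. For a prime $p$ and $j\ge 1$, let $E'_j\subseteq E'(\Q_p)$ consist of the origin and the points with $v_p(\xi)\le -2j$. It is a subgroup of finite index, and if $p^j>2$, the formal logarithm maps it isomorphically onto $p^j\Z_p$ \cite[IV.6.4, VII.2.2, VII.6.3]{Silverman}. Since $\xi(\psi(P))=-x_Py_P/z_P^2$ is in lowest terms, $\psi(P)\in E'_j$ if and only if $p^j\mid z_P$. Thus, for each positive $P$, all the positive points $Q$ in some finite index subgroup of $E(\Q)$ satisfy $z_P^2\mid z_Q$. In particular, such $Q$ exist.

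Let $Q=nG$ be any positive point with $z_P^2\mid z_Q$, and let $p^j>2$ be the exact power of $p$ dividing $z_P$. Then $\psi(P)$ has order $p^j$ in $E'(\Q_p)/E'_{2j}$. So the order of $\psi(G)$ in this group is divisible by $p^j$. As $\psi(Q)\in E'_{2j}$, we get $p^j\mid n$. Hence $z_P\mid 2n$, and by \eqref{NT},
$$\log z_Q\ge\kappa z_P^2/4-O(1).$$
Consequently there is a constant $c_1$ such that $z_Q\ge 2^{z_P}$ whenever $z_P\ge c_1$.

Fix a positive point $P_0$ with $z_{P_0}\ge c_1$. Consider $\bw_0,\dots,\bw_m\in\cS$, belonging to points $P_0,\dots,P_m$, subject to $\bw_0=\be_{P_0}$ and $z_{P_i}^2\mid z_{P_{i+1}}$ for $0\le i<m$. These are $m$ copies of one fixed $3$-diagonal condition, together with a fixed initial condition, so Lemma~\ref{closure} turns them into a system satisfying (a). We have seen that it is soluble and that $z_{P_m}\ge\operatorname{tow}(m)$ in every solution. The second coordinate of $\bw_m$ is at least $z_{P_m}^3$ and is the cube of one of the unknowns, which proves (c).
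\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{BW} J. Br\"udern and T. D. Wooley, \emph{The Hasse principle for systems of diagonal cubic forms}, Math. Ann. \textbf{364} (2016), 1255--1274.

\bibitem{Buchi} J. R. B\"uchi, \emph{Weak second-order arithmetic and finite automata}, Z. Math. Logik Grundlagen Math. \textbf{6} (1960), 66--92.

\bibitem{DL} H. Davenport and D. J. Lewis, \emph{Simultaneous equations of additive type}, Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 557--595.

\bibitem{GP1} N. Garcia-Fritz and H. Pasten, \emph{Elliptic curves with long arithmetic progressions have large rank}, arXiv:1910.14485.

\bibitem{GP2} N. Garcia-Fritz and H. Pasten, \emph{Patterns on elliptic curves beyond Bremner's conjecture}, arXiv:2605.14962.

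\bibitem{HMS} J. Harrison, A. Mudgal and H. Schmidt, \emph{Uniform sum-product phenomenon for algebraic groups and Bremner's conjecture}, arXiv:2603.06483.

\bibitem{Hilbert} D. Hilbert, \emph{Beweis f\"ur die Darstellbarkeit der ganzen Zahlen durch eine feste Anzahl $n$-ter Potenzen (Waringsches Problem)}, Math. Ann. \textbf{67} (1909), 281--300.

\bibitem{KNO} T. Karimov, J. Nieuwveld and J. Ouaknine, \emph{Rich sequences and decidability of arithmetic theories}, arXiv:2609.20415.

\bibitem{Lipshitz78} L. Lipshitz, \emph{The Diophantine problem for addition and divisibility}, Trans. Amer. Math. Soc. \textbf{235} (1978), 271--283.

\bibitem{Lipshitz90} L. Lipshitz, \emph{Quadratic forms, the five square problem, and Diophantine equations}, in: The Collected Works of J. Richard B\"uchi, Springer, New York, 1990, 677--680.

\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, Cambridge, MA, 1993.

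\bibitem{Pasten} H. Pasten, \emph{Powerful values of polynomials and a conjecture of Vojta}, J. Number Theory \textbf{133} (2013), 2964--2998.

\bibitem{PPV} H. Pasten, T. Pheidas and X. Vidaux, \emph{A survey on B\"uchi's problem: new presentations and open problems}, Zap. Nauchn. Sem. POMI \textbf{377} (2010), 111--140.

\bibitem{PaV} H. Pasten and X. Vidaux, \emph{Positive existential definability of multiplication from addition and the range of a polynomial}, Israel J. Math. \textbf{216} (2016), 273--306.

\bibitem{PhV} T. Pheidas and X. Vidaux, \emph{Extensions of B\"uchi's problem: questions of decidability for addition and $k$th powers}, Fund. Math. \textbf{185} (2005), 171--194.

\bibitem{Poonen} B. Poonen, \emph{Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers}, in: Algorithmic Number Theory, Lecture Notes in Comput. Sci. \textbf{2369}, Springer, 2002, 33--42.

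\bibitem{Selmer} E. S. Selmer, \emph{The Diophantine equation $ax^3+by^3+cz^3=0$}, Acta Math. \textbf{85} (1951), 203--362.

\bibitem{Silverman} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

\bibitem{Vojta} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. \textbf{270} (2000), 261--274.

\bibitem{Wright} E. M. Wright, \emph{An easier Waring's problem}, J. London Math. Soc. \textbf{9} (1934), 267--272.

\bibitem{Xiao} S. Y. Xiao, \emph{Hilbert's tenth problem for systems of diagonal quadratic forms, and B\"uchi's problem}, arXiv:2412.16740.

\end{thebibliography}

\end{document}
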